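\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Stable matching is not locally strategy-proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local dominance (Catonini and Xue, 2020) is a standard of simplicity that, unlike obvious dominance, admits the Top Trading Cycles rule. We show that it does not admit Deferred Acceptance or any other stable rule. Take any large one-to-one market in which schools disagree on a non-negligible share of priority comparisons. Every locally strategy-proof mechanism then violates stability, at some preference profile, for a number of students proportional to the short side of the market. Up to a vanishing share of those comparisons, stability can therefore be attained in locally dominant actions only when it reduces to serial dictatorship. We place no restriction on messages, on information, or on the matchings chosen after a deviation. The obstacle is that the rejections required by stability cannot be consistently ordered in time.
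\end{abstract}

\section{Introduction}

\begin{quotation}
\textit{However, she does not accept him yet, but keeps him on a string to allow for the possibility that someone better may come along later. (Gale and Shapley, 1962)}
\end{quotation}

\bigskip

Deferred Acceptance (DA) is strategy-proof, yet applicants misreport to it even when the stakes are high (Rees-Jones, 2018). One would like a dynamic version of DA whose incentives are easier to see. Under the obvious dominance of Li (2017) there is none (Ashlagi and Gonczarowski, 2018), but obvious dominance rejects Top Trading Cycles (TTC) as well. Catonini and Xue (2020) reopened the matter with \emph{local dominance}. Their player ranks two actions by what they yield if her game ends at once, and checks that, if it does not, she loses nothing by continuing in the same way. They implement TTC in locally dominant actions, and they close by asking whether the known sequential allocation mechanisms do the same for other rules. The leading candidate is DA.

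We prove that no mechanism does so for DA. The impossibility holds whenever two large groups of students are ranked in opposite ways by two large groups of schools, as under neighborhood priority (Theorem \ref{T1}). It extends to every large market whose priorities are not nearly identical, and it survives if a vanishing share of students may be treated unstably (Theorem \ref{T2}). With identical priorities, DA is a serial dictatorship, which is locally strategy-proof. So we obtain an asymptotic characterization of the priorities under which stability and local dominance are compatible (Corollary \ref{C1}). For the two-scenario form of local dominance, which the TTC mechanism of Catonini and Xue also satisfies, five students and five schools are enough (Theorem \ref{T3}).

An example conveys the idea. Ann holds a seat at her favorite school. If Carl applies there, he displaces her. She moves to her fallback school and displaces another student, who moves to Ann's favorite school and displaces Carl. Carl has gained nothing and Ann has lost her seat: in the terminology of Kesten (2010), Carl is an \emph{interrupter}. Bob is in the same position as Ann at another school, and Carl can interrupt either of them. Moreover, once Ann is displaced, she may try Bob's school before her fallback, and thereby interrupt Bob. Thus Bob must hear of his rejection after Ann has reacted to hers. By symmetry, Ann must hear of her rejection after Bob has reacted to his. The designer could let the date of Bob's rejection depend on its cause. But then Bob would learn from the date what the others did, and he could retaliate by taking their seats. Sincere play would not even be weakly dominant.

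The difficulty is that a locally strategy-proof mechanism need not resemble the DA algorithm. It may collect non-binding reports, ask hypothetical questions, announce rejections that it later retracts, and ignore priorities after a deviation. These devices are powerful. If schools could be overfilled after a deviation, they would implement \emph{every} strategy-proof rule (Proposition \ref{P1}). Our proof recovers the logic of the example from local dominance and feasibility alone.

Section 2 sets up the model. Section 3 derives properties of all locally strategy-proof mechanisms. Section 4 presents the impossibility theorem, and Section 5 applies it. Section 6 discusses the literature and what remains open. The formal proofs are in the Appendix.

\section{Framework}

\paragraph{Markets}
There are $n$ students and $m$ schools. Each school has one seat and a strict priority order over students. An \emph{outcome} for a student is a school or $\emptyset$ (remaining unassigned). A \emph{type} $P$ is a strict ranking of outcomes, with weak preference $\succeq_P$, and $\theta$ denotes a profile of types. A \emph{matching} gives each student an outcome and gives no school to two students.

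A student \emph{objects} to a matching if she prefers $\emptyset$ to her outcome, or if she prefers to her outcome a school that is empty or held by a student of lower priority. A matching is \emph{stable} if nobody objects to it. A rule is stable if it selects a stable matching at every profile. We use two classical facts. First, student-proposing DA yields the stable matching that all students like best, whatever the order in which applications are processed (Gale and Shapley, 1962; Dubins and Freedman, 1981). Second, all stable matchings leave the same students unassigned (McVitie and Wilson, 1970).

\paragraph{Mechanisms}
As in Catonini and Xue (2020), a mechanism is a finite multistage game form with perfect recall. All students move simultaneously at every stage. Each information set $h$ consists of histories of a single stage $\tau(h)$. A student is \emph{active} at $h$ if she has at least two actions there; otherwise she plays a dummy action. Each terminal history $\pi$ determines a matching, in which student $i$ obtains $g_i(\pi)$.

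A \emph{contingency} $c$ for student $i$ is a profile of strategies of the others. A \emph{play under} $c$ is a terminal history induced by $c$ and some strategy $s$ of $i$, and we also write its outcome as $g_i(s,c)$. The \emph{menu} $M_i(c)$ is the set of $i$'s outcomes in the plays under $c$.

\paragraph{Local dominance}
Fix a type $P$ of student $i$, an active information set $h$, and two distinct actions $\overline a$ and $a$ at $h$. Consider the contingencies under which $h$ can be reached. An action \emph{ends the game} under $c$ if $i$ is never active again after choosing it.

Let $\overline s$ and $s$ range over the strategies that allow $h$ and choose $\overline a$ and $a$, respectively. Strategy $\overline s$ \emph{mimics} $s$ under $c$ if, from the first stage after $\tau(h)$ at which $i$ is active along the play of $\overline s$, she takes the same action in the two plays at every stage. A set $X$ of contingencies is \emph{irrelevant} if every $s$ is mimicked throughout $X$ by some $\overline s$ such that
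\[
g_i(\overline s,c)=g_i(s,c)\quad\text{for all }c\in X.
\]
It is \emph{favorable} if every $s$ is mimicked throughout $X$ by some $\overline s$ such that
\[
g_i(\overline s,c')\succeq_P g_i(s,c)\quad\text{for all }c,c'\in X.
\]

\begin{definition}[Catonini and Xue, 2020]\label{D1}
Divide the contingencies into four scenarios, according to which of the two actions end the game. Action $\overline a$ \textbf{locally dominates} $a$ if the scenario where neither ends the game is irrelevant and the other three are favorable.
\end{definition}

A mechanism is \emph{locally strategy-proof} if every type of every student has a strategy that, at each active information set it allows, chooses an action that locally dominates all the others. We fix one such strategy for each type and call it \emph{sincere}. The mechanism \emph{implements} the rule that maps each profile to the matching produced by sincere play. Other locally dominant strategies, if any, need not produce the same matching.

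There is also a \emph{two-scenario} form of local dominance. It requires that the set of contingencies where $\overline a$ ends the game be favorable, and that its complement be irrelevant. Catonini and Xue point out that their TTC mechanism satisfies it, and Zhang (2026) describes the definition in a 2026 revision of their paper in these terms. Except for Theorem \ref{T3}, all our results hold for both forms, because the impossibility proofs use only the following common implications.

\begin{description}
\item[(L1)] Suppose that $\overline a$ ends the game under $c$ and under $c'$, and that $a$ ends it under both or under neither. Then the outcome of $\overline a$ under $c'$ is weakly preferred to every outcome attainable after $a$ under $c$.
\item[(L2)] Suppose that $\overline a$ does not end the game under $c$. Then every play under $c$ that goes through $a$ is mimicked by a play through $\overline a$ with a weakly preferred outcome. If $a$ does not end the game either, the outcome is the same.
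\end{description}

\section{Consequences of local dominance}

In this section we fix an arbitrary locally strategy-proof mechanism.

\subsection{Changing one's mind}

Fix a student $i$ and a contingency $c$. We say that a type is active at a stage if $i$ is active at that stage along the sincere play of that type. Our first lemma shows that a sincere student, whenever she is called to move, can switch to the remainder of any other play. We call the result a \emph{splice}.

\begin{lemma}\label{splice}
Let $\pi$ be a play under $c$, and let type $P$ be active at stage $t$. There is a play $\pi^{P,t}$ under $c$ in which $i$ follows the sincere strategy of $P$ before stage $t$ and takes the same actions as in $\pi$ from $t$ on. Moreover:
\begin{enumerate}
\item[(a)] $g_i(\pi^{P,t})\succeq_P g_i(\pi)$.
\item[(b)] If $i$ is active along $\pi$ at a stage $\ell\geq t$, she is active at $\ell$ along $\pi^{P,t}$.
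\item[(c)] If $i$ is active along $\pi$ at some stage later than all the active stages of $P$ that precede $t$, then $g_i(\pi^{P,t})=g_i(\pi)$.
\item[(d)] If $t'$ is the first stage from $t$ on at which type $Q$ is active, then $g_i(\pi^{Q,t'})=g_i(\pi^{P,t})$.
\end{enumerate}
Finally, sincere play gives every type her favorite element of $M_i(c)$.
\end{lemma}

The last sentence restates the result of Catonini and Xue that local strategy-proofness implies strategy-proofness. We use it without further mention.

An outcome $y\in M_i(c)$ is \emph{open} to type $P$ if every active information set on her sincere play lies on some play under $c$ that yields $y$. Under Definition \ref{D1} an outcome can fail to be open, because (L2) allows the mechanism to replace it with a better one. However, the replacement must be the same for all the types that are still playing. Let $\lambda(y)$ be the latest stage at which $i$ is active along a play under $c$ that yields $y$, or $0$ if there is none.

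\begin{lemma}\label{open}
Let $y\in M_i(c)$. Then $y$ is open to every type that is not active after $\lambda(y)$. If some type is active after a stage $\ell\geq\lambda(y)$, there is $z\in M_i(c)$ with $\lambda(z)>\ell$ that all the types active after $\ell$ strictly prefer to $y$.
\end{lemma}

A student's \emph{view} is the set of her active information sets along her sincere play, ordered by stage. By perfect recall, a view that is contained in another view is an initial segment of it. The next lemma says that a student who loses her favorite school will typically notice.

\begin{lemma}\label{notice}
Let types $P$ and $Q$ both rank $x$ first and obtain it under $c$, and let them obtain different outcomes from each other under $c'$. Then at least one of them has different views under $c$ and $c'$.
\end{lemma}

\subsection{What a student may be told, and when}

Let $V_k(\theta)$ be the view of student $k$ when everybody is sincere at $\theta$, and let $T_k(\theta)$ be its last stage. We say that $y$ is open to $k$ at $\theta$ if it is open to type $\theta_k$ against the sincere strategies of $\theta_{-k}$.

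Suppose that school $y$ is open to $k$ at $\theta$, and let $h\in V_k(\theta)$. Then $k$ has a strategy that is sincere except at $h$ and its successors, and that obtains $y$ against the sincere strategies of $\theta_{-k}$. We call it a \emph{raid on $y$ at $h$}. A raid has no effect on the plays that avoid $h$, but it evicts whoever holds $y$ at $\theta$. The mere possibility of a raid limits what $k$ can learn about that student.

\begin{lemma}\label{cover}
Suppose that student $i$ obtains school $y$ at $\theta$, and that $y$ is open to $k\neq i$ at $\theta$. Let $\mathcal P$ be a non-empty set of types with which $i$ also obtains $y$ against $\theta_{-i}$. If every outcome that $\theta_i$ prefers to $y$ is preferred to $y$ by some type in $\mathcal P$, then
\[
V_k(\theta)\subseteq\bigcup_{P\in\mathcal P}V_k(P,\theta_{-i}).
\]
\end{lemma}

With one type in $\mathcal P$, the lemma says that an additional unsuccessful application by $i$ can only extend the view of $k$. With two types, it says that two such applications cannot jointly bring about a decision of $k$ that neither brings about alone.

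The last lemma concerns dates. A decision of $k$ that is brought about by an unsuccessful application of $j$ must come after the stage at which $j$ would otherwise have finished.

\begin{lemma}\label{timing}
Fix students $j\neq k$, types $\theta_{-j}$, and distinct schools $x,w,f,f'$. Consider three types of $j$ whose rankings begin as follows:
\[
P:\ x,f,w;\qquad Q:\ x,f',w;\qquad P^{+}:\ x,w,f.
\]
Omit $\theta_{-j}$ from the notation. Suppose that $P$ and $P^+$ obtain $f$, that $Q$ obtains $f'$, that $f$ is open to $k$ at $P^+$, and that $f'$ is open to $k$ at $Q$. If $T_j(Q)\geq T_j(P)$, then $\tau(h)>T_j(P)$ for every $h\in V_k(P^+)\setminus V_k(P)$.
\end{lemma}

\section{The impossibility of stable matching}

\begin{definition}
A \textbf{reversal} of size $C$ consists of two disjoint sets $A$ and $B$ of $C$ students each, together with $2C$ schools. Half of these schools share an order $\alpha$ on $A\cup B$ that ranks all of $A$ above all of $B$. The other half share an order $\beta$ on $A\cup B$ that ranks all of $B$ above all of $A$.
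\end{definition}

\begin{theorem}\label{T1}
There is a constant $C$ such that, in any market that contains a reversal of size $C$, no locally strategy-proof mechanism implements a stable rule.
\end{theorem}

We describe the construction here and complete the proof in the Appendix.

\paragraph{Districts}
We divide the reversal into small submarkets, called \emph{districts}. A district has two sides, $r=0,1$. Side $r$ has schools $x_r$, $w_r$ and $f_{r,1},\dots,f_{r,7}$, and resident students $u_r$ and $e_{r,1},\dots,e_{r,7}$. There is one more school, $y$, and one more resident, $p$, who plays the role of Carl. Each side can also host one \emph{visitor} $i_r$, who plays the role of Ann or Bob. The priorities satisfy
\begin{equation}\label{prio}
\begin{array}{ll}
x_r:\ \ u_r>i_r, & w_r:\ \ e_{r,v}>\{i_{1-r},p\}>u_r,\\[2pt]
f_{r,v}:\ \ i_{1-r}>i_r>e_{r,v},\qquad & y:\ \ \{i_0,i_1\}>p.
\end{array}
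\end{equation}
The type of $p$ depends on a non-empty set $S\subseteq\{0,1\}$. Visitor $i_r$ has a \emph{fallback} $f_{r,v_r}$, and she either turns to it directly or takes a detour. The rankings begin as follows:
\begin{equation}\label{pref}
\begin{array}{ll}
u_r:\ \ w_r,\,x_r,\,\emptyset; & i_r\text{ (direct)}:\ \ x_r,\,f_{r,v_r},\,w_{1-r},\,y;\\[2pt]
e_{r,v}:\ \ f_{r,v},\,w_r,\,\emptyset;\qquad & i_r\text{ (detour)}:\ \ x_r,\,w_{1-r},\,f_{r,v_r},\,y;\\[2pt]
p:\ \ (w_r)_{r\in S},\,y,\,\emptyset. &
\end{array}
\end{equation}
In DA, an application to $w_r$ by $p$ or by $i_{1-r}$ sets off the chain
\begin{equation}\label{chain}
u_r\rightarrow x_r,\qquad i_r\rightarrow f_{r,v_r},\qquad e_{r,v_r}\rightarrow w_r,
\end{equation}
which evicts the applicant and leaves $i_r$ at her fallback. Write $\theta(S)$ for the profile in which both visitors are direct, and $\theta^r(S)$ for the profile in which only $i_r$ takes the detour.

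\paragraph{The cycle}
At $\theta(\{0\})$, visitor $i_1$ keeps her favorite school. She loses it if $p$ also applies to $w_1$, or if $i_0$ takes the detour. By Lemmas \ref{notice} and \ref{cover}, each of these changes gives her an additional decision, and the first additional information set $h$ is the same in both cases. Since $h$ can be brought about by $i_0$, Lemma \ref{timing} places it after the last move of $i_0$ at $\theta(\{0\})$. Since $h$ can be brought about by $p$, Lemma \ref{cover} shows that it is also reached at $\theta(\{1\})$. Hence
\[
T_{i_1}(\theta(\{1\}))>T_{i_0}(\theta(\{0\})).
\]
Exchanging the sides gives the opposite inequality. Lemmas \ref{notice} and \ref{timing} each allow one exceptional fallback, and with seven fallbacks on each side we can avoid all the exceptions.

\paragraph{Why many districts}
The argument requires that the schools held by $p$ and by one visitor be open to the other visitor. In a single district, the mechanism could close exactly those schools. With many districts, the behavior of the others does not reveal which district a visitor cares about. By Lemma \ref{open}, closing the relevant schools in many districts at once is possible for only a small share of her types. So in some district they all stay open. This step accounts for the size of our constant, $C=2\cdot10^{11}$, which we have not tried to optimize.

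\section{Applications}

\subsection{Large markets}

Draw two schools and two students, all independently and uniformly. Let $\Delta$ be the probability that the two schools order the two students differently. If $\Delta=0$, DA is a serial dictatorship. It is then implemented in locally dominant actions by letting the students pick in turn among the remaining schools. Any fixed positive level of disagreement rules out even approximate stability.

\begin{theorem}\label{T2}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. In every market with $\Delta\geq\delta$ and $\min\{n,m\}\geq1/\varepsilon$, every locally strategy-proof mechanism has a profile at which at least $\varepsilon\min\{n,m\}$ students object to the matching produced by sincere play.
\end{theorem}

The theorem covers neighborhood priority, with any tie-breaking, when two neighborhoods each contain a fixed share of the students and of the schools. It also covers almost all priority structures. Indeed, $\Delta\leq1/2$ always, and under independent uniform priorities its mean tends to $1/2$, so $\Delta$ tends to $1/2$ in probability.

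Call \emph{priority comparison} the way in which one school orders one pair of students.

\begin{corollary}\label{C1}
Consider a sequence of markets with $\min\{n,m\}\rightarrow\infty$. A stable rule can be made implementable in locally dominant actions by altering a vanishing share of the priority comparisons if and only if $\Delta\rightarrow0$.
\end{corollary}

\subsection{Five students}

Under the two-scenario form of local dominance, every outcome in a student's menu stays open, and the example of the Introduction is enough. Take students $i_0,i_1,e_0,e_1,p$ and schools $x_0,x_1,f_0,f_1,y$, with any priorities such that
\begin{equation}\label{five}
x_r:\ e_r>\{i_{1-r},p\}>i_r,\qquad f_r:\ i_{1-r}>i_r>e_r,\qquad y:\ \{i_0,i_1\}>p.
\end{equation}

\begin{theorem}\label{T3}
In this market, no mechanism that is locally strategy-proof in the two-scenario sense implements a stable rule.
\end{theorem}

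\subsection{Soft capacities}

The impossibility cannot be detected by looking at one student's choice problem at a time. It comes from the need to honor the options of all students at once.

\begin{proposition}\label{P1}
If a mechanism may assign a school to several students after insincere play, then every strategy-proof rule is implemented by a locally strategy-proof mechanism with two stages.
\end{proposition}

In the first stage, each student files a report that serves only to compute the menus of the others. In the second, she picks from her own menu. This is a dynamic use of the familiar menu representation of strategy-proof rules (Hammond, 1979; see Gonczarowski et al., 2023, for matching).

\section{Comparison with the literature}

\subsection{Obvious dominance}

Ashlagi and Gonczarowski (2018) show that stable rules are in general not obviously strategy-proof, and Thomas (2020) classifies the priorities for which DA is. These results do not imply ours, since TTC already separates local from obvious dominance. Their method does not carry over either. It finds a small domain on which no student can safely be the first to reveal anything. Under local dominance, every student can safely reveal her entire type at the first stage, as in Proposition \ref{P1}. Our argument looks at the last moves instead.

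\subsection{Dynamic versions of Deferred Acceptance}

The closest paper is Catonini and Xue (2020). In their TTC mechanism, the moves of an unassigned player have no effect on what the others observe. They warn that local dominance may fail in menu mechanisms where a player's moves affect the menus of others. Theorem \ref{T1} shows that, for stable rules, no redesign of the mechanism can remove this problem.

B\'o and Hakimov (2023) implement DA with a pick-an-object mechanism in perfect ex-post equilibrium. Mackenzie and Zhou (2022) give conditions under which menu mechanisms achieve dominant-strategy implementation, in environments that include school choice. If a student observed only the sequence of her own rejections, and not their dates, each of her strategies would amount to a ranking, and sincere play would be dominant. In a multistage game, however, students know the stage. Jakobsen et al.\ (2016) show that some extensive forms cannot be played in time without leaking information, because their information sets are cyclically ordered. The contradiction in our proof is a cycle of this kind. The difference is that we are not given an extensive form: we derive the cycle in every mechanism that implements the rule.

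\subsection{Other related literature and open questions}

Rejection chains that return to their origin underlie the inefficiency of DA (Ergin, 2002; Kesten, 2010). That an opponent may condition a punishment on what she observes, so that dominance limits disclosure, is a theme of Dobzinski et al.\ (2022) and Nagel and Saitto (2025). Our raids build on this idea. Zhang (2026) proposes a different local criterion, based on neighboring strategies. Under a richness condition, the direct mechanisms for both DA and TTC satisfy it, whereas local dominance separates the two rules.

Two questions remain. We do not classify the small markets in which DA is locally strategy-proof. We also need the schools in the reversal to have one seat each, so that a raid evicts a specific student. When every school has several seats, the designer can choose whom to evict, and our proof does not apply.

\section{Appendix}

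\textbf{Proof of Lemma \ref{splice}.} Let $t_1<\dots<t_L$ be the active stages of $P$. We construct $\pi^l=\pi^{P,t_l}$ by induction on $l$. Student $i$ has no choice before $t_1$, so $\pi^1=\pi$. Let $l<L$. The play $\pi^l$ reaches the information set of $P$ at stage $t_l$, where the sincere action $\overline a$ does not end the game. If $\pi^l$ takes $\overline a$ there, it is sincere before $t_{l+1}$, and $\pi^{l+1}=\pi^l$. Otherwise, (L2) provides a play through $\overline a$ that takes the actions of $\pi^l$, hence of $\pi$, from $t_{l+1}$ on. This is $\pi^{l+1}$. In either case $g_i(\pi^{l+1})\succeq_P g_i(\pi^l)$, and the two outcomes are equal if $i$ is active after $t_l$ along $\pi^l$. This proves existence and (a).

For (b), since $i$ is active at $\ell$ along $\pi$, there is a play $\rho$ under $c$ in which her actions first differ from those in $\pi$ at stage $\ell$. Her actions in $\pi^{P,t}$ and $\rho^{P,t}$ then also first differ at $\ell$. Both are plays under $c$, so she is active at $\ell$ along them.

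For (c), let $t=t_l$ with $l>1$, and let $i$ be active along $\pi$ at $\ell>t_{l-1}$. By (b), she is active at $\ell$ along $\pi^1,\dots,\pi^{l-1}$. So every step of the induction up to $\pi^l$ preserves the outcome.

For (d), note that $i$ is active at $t$ along $\pi^{P,t}$, and that $t$ is later than all the active stages of $Q$ that precede $t'$. Now apply (c) to $(\pi^{P,t})^{Q,t'}=\pi^{Q,t'}$.

Finally, the sincere action at $t_L$ ends the game. By (L1) with $c'=c$, its outcome is weakly preferred to $g_i(\pi^L)$, and hence to $g_i(\pi)$. If $P$ is never active, there is only one play under $c$. $\blacksquare$

\bigskip

\textbf{Proof of Lemma \ref{open}.} We may assume that $i$ is active at some point under $c$. Take a play $\pi$ that yields $y$ and along which $i$ is active at $\lambda(y)$. If $P$ is not active after $\lambda(y)$, then by Lemma \ref{splice}(c) the splice $\pi^{P,t}$ yields $y$ for every active stage $t$ of $P$. So $y$ is open to $P$.

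For each type $P$ that is active after $\ell$, let $t_P$ be her first active stage after $\ell$. By Lemma \ref{splice}(d), all the plays $\pi^{P,t_P}$ yield the same outcome $z$. Since $\lambda(z)\geq t_P>\ell\geq\lambda(y)$, we have $z\neq y$. By Lemma \ref{splice}(a), each such $P$ prefers $z$ to $y$. $\blacksquare$

\bigskip

\textbf{Proof of Lemma \ref{notice}.} Neither type obtains $x$ under $c'$, since otherwise both would. Suppose that each type has the same view under $c$ and $c'$. These views are non-empty, because $M_i(c')$ has at least two elements. Let $h_P$ and $h_Q$ be their last elements, and assume without loss of generality that $t=\tau(h_P)\leq\tau(h_Q)$. The sincere action $\overline a$ of $P$ at $h_P$ ends the game under both contingencies.

Let $\pi$ and $\rho$ be the sincere plays of $Q$ under $c$ and $c'$. Both go through $h_Q$, so by perfect recall $i$ takes the same action $a$ at stage $t$ in both. The splices $\pi^{P,t}$ and $\rho^{P,t}$ therefore both take $a$ at $h_P$. By Lemma \ref{splice}(c), the first yields $x$ and the second yields the outcome of $Q$ under $c'$. The latter differs from the outcome of $P$, so $a\neq\overline a$.

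If $t<\tau(h_Q)$, then by Lemma \ref{splice}(b) action $a$ at $h_P$ ends the game under neither contingency. If $t=\tau(h_Q)$, splicing the two plays back onto $Q$ at $t$ returns $\pi$ and $\rho$, along which $i$ is not active after $t$. By Lemma \ref{splice}(b) again, $a$ at $h_P$ then ends the game under both contingencies. In either case, (L1) says that $P$ weakly prefers her outcome under $c'$ to $x$, a contradiction. $\blacksquare$

\bigskip

\textbf{Proof of Lemma \ref{cover}.} Suppose that $h\in V_k(\theta)$ is not in the union. Let $c'$ be the contingency for $i$ in which $k$ raids $y$ at $h$ and everybody else is sincere. The sincere play of each $P\in\mathcal P$ avoids $h$, so it still yields $y$ under $c'$. Hence $M_i(c')$ contains $y$ and contains nothing that a type in $\mathcal P$ prefers to $y$. Therefore type $\theta_i$ obtains $y$ under $c'$. But in that play $k$ obtains $y$ too, which is infeasible. $\blacksquare$

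\bigskip

\textbf{Proof of Lemma \ref{timing}.} Let $c$ be the sincere contingency for $j$, and let $t=T_j(P)$. Suppose that some $h\in V_k(P^+)\setminus V_k(P)$ has $\tau(h)\leq t$. We use the following observation.
\begin{quote}
($\ast$) Whether or not $k$ plans a raid at $h$, a play in which $j$ follows the sincere strategy of $P$ before stage $t$ avoids $h$.
\end{quote}
Indeed, such a play has the same histories as the sincere play of $P$ up to the beginning of stage $t$, and $h\notin V_k(P)$.

We first show that $h\notin V_k(Q)$. Otherwise, let $c''$ be obtained from $c$ by letting $k$ raid $f'$ at $h$, so that she obtains $f'$ when $j$ has type $Q$. Under $c''$, type $P$ still obtains $f$, so $x\notin M_j(c'')$. Under $c$, splice the sincere play of $Q$ onto $P$ at $t$. Since $T_j(Q)\geq t$, this splice yields $f'$ by Lemma \ref{splice}(c). By ($\ast$) it is also a play under $c''$, so $f'\in M_j(c'')$. Thus type $Q$ obtains $f'$ under $c''$, and so does $k$, which is infeasible.

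Now let $c'$ be obtained from $c$ by letting $k$ raid $f$ at $h$, so that she obtains $f$ when $j$ has type $P^+$. The sincere plays of $P$ and $Q$ are the same under $c'$ as under $c$. In particular, $f\in M_j(c')$ and $x\notin M_j(c')$. Type $P^+$ cannot obtain $f$ under $c'$, so her sincere play $\pi$ under $c'$ yields $w$.

Under $c'$, splice $\pi$ onto $P$ at $t$, and onto $Q$ at her first active stage from $t$ on. By Lemma \ref{splice}(d) the two splices yield the same outcome $z$. By Lemma \ref{splice}(a),
\[
z\in\{x,f,w\}\cap\{x,f',w\}=\{x,w\}.
\]
By ($\ast$), the splice onto $P$ is also a play under $c$, so $z\in M_j(c)$. This is impossible, because $P^+$ prefers both $x$ and $w$ to $f$ and obtains $f$ under $c$. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{T1}.} Let $N=10^{10}$ and $C=20N$. Fix a reversal of size $C$, and call \emph{submarket} the market formed by its students and schools. Let $Y$ consist of its schools and $\emptyset$. A type is \emph{internal} if it ranks $Y$ first, in any order, and then the other schools in a fixed order. We prove the following claim. The theorem follows by letting all students outside $A\cup B$ rank $\emptyset$ first.

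\begin{claim}\label{main}
Fix a locally strategy-proof mechanism and any types for the students outside $A\cup B$. There are internal types for $A\cup B$ at which the outcomes of these students under sincere play do not form a stable matching of the submarket.
\end{claim}

Suppose that the claim is false. From now on, all types of $A\cup B$ are internal.

\medskip
\emph{Step 1: the mechanism coincides with DA on the submarket.} This step is standard. If it failed, some student would obtain less than her DA school $s$ at some profile. Let her switch to a type that ranks $s$ first and $\emptyset$ second. The DA matching remains stable, so every stable matching at the new profile assigns her a school, which must be $s$. Thus $s$ is in her menu, a contradiction.

\medskip
\emph{Step 2: districts.} We form $2N$ districts and a pool of $N$ visitors for each side. In $A$, the $N$ best students under $\beta$ are the visitors of side $0$, and $16N$ of the others serve as the residents $e_{0,v}$ and $u_1$. In $B$, the $N$ best students under $\alpha$ are the visitors of side $1$, and the $2N$ worst under $\alpha$ are the residents $u_0$. Among the rest of $B$, the $14N$ best under $\beta$ are the residents $e_{1,v}$, and the $2N$ worst under $\beta$ are the residents $p$.

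In each district, the ten schools $w_0,x_1,f_{1,v},y$ have order $\alpha$, and the nine schools $w_1,x_0,f_{0,v}$ have order $\beta$. Then (\ref{prio}) holds in every district, whichever visitors it hosts. The unused students rank $\emptyset$ first.

Call a profile \emph{regular} if the visitors of each side are placed in distinct districts and all rankings begin as in (\ref{pref}). The rest of each resident's ranking is fixed arbitrarily.

\medskip
\emph{Step 3: outcomes.} At regular profiles the following hold.
\begin{description}
\item[(F1)] Take a visitor of side $r$ and a district that hosts no other visitor of her side. The schools $y,f_{1-r,1},\dots,f_{1-r,7}$ of that district are in her menu.
\item[(F2)] Take a district with two visitors. At $\theta(\{r\})$, visitor $i_r$ obtains her fallback and $i_{1-r}$ obtains $x_{1-r}$. At $\theta(\{0,1\})$, $\theta^r(\{r\})$ and $\theta^r(\{0,1\})$, both obtain their fallbacks. At all four profiles, $p$ obtains $y$.
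\end{description}
To see this, run DA at a regular profile, possibly letting one visitor deviate to a type that finds acceptable only one of the schools in (F1). Count the deviator as a visitor of that school's district. As long as everybody applies within her own district, a visitor can be rejected by her fallback, or by $y$, only in favor of the other visitor. The other visitor applies to that fallback only if she is the deviator, and then she does not apply to $y$. So no visitor is rejected by both schools, and nobody ever applies outside her district.

A deviator who applies to $f_{1-r,v}$ has the highest priority among its applicants. A deviator who applies to $y$ competes only with $p$, because the other visitor is never rejected by her fallback. This proves (F1).

For (F2), first let everybody but $p$ apply to her favorite school, which causes no rejection. The first application to $w_r$ by $p$ or $i_{1-r}$ sets off the chain (\ref{chain}), and any later one is rejected at once. A visitor who takes the detour makes such an application to the other side in the middle of her own chain. She is eventually rejected there, and her own chain resumes. This gives the stated outcomes.

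\medskip
\emph{Step 4: a district where the relevant schools are open.} Draw a regular profile as follows, with all draws uniform and independent. Place the visitors of each side by an injection into the $2N$ districts. Draw a set $S$ for each resident $p$. For each visitor, draw a fallback index, whether she takes the detour, and an order $\triangleright$ on $Y$. After her first four schools, she ranks the rest of $Y$ according to $\triangleright$.

Fix a visitor $k$ and condition on the draws of all the other students. This fixes her contingency $c$, and her district is uniform over the $N+1$ districts that host no other visitor of her side. Fix one of the eight school names in (F1), and let $s^d$ be the school with that name in district $d$. We claim that
\begin{equation}\label{bound}
\Pr\left[s^d\text{ is not open to }k\text{, where }d\text{ is her district}\right]\leq\frac{3}{\sqrt N}.
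\end{equation}

Let $q=\sqrt N$. Among her $N+1$ possible districts, let $D$ consist of $q$ with the smallest values of $\lambda(s^d)$, and let $\ell$ be the largest of these $q$ values. If her district $d$ is not in $D$ and $s^d$ is not open to her, then by Lemma \ref{open} she is active after $\lambda(s^d)\geq\ell$. So if no internal type is active after $\ell$, the probability is at most $q/N$.

Otherwise, for each $d'\in D$, Lemma \ref{open} gives an outcome $z^{d'}$ with $\lambda(z^{d'})>\ell$ that every type active after $\ell$ prefers to $s^{d'}$. In particular $z^{d'}\in Y$, and $z^{d'}$ is not one of the schools $s^{d''}$ with $d''\in D$. At most $2q$ districts contain one of the outcomes $s^{d'}$ or $z^{d'}$ with $d'\in D$. If $k$ is in any other district, none of these outcomes is among her first four schools. She can then be active after $\ell$ only if $z^{d'}\triangleright s^{d'}$ for every $d'\in D$.

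Group these $q$ conditions by the value $z$ of $z^{d'}$, and let $q_z$ be the size of the group. Each group requires that $z$ come first in a set of $1+q_z$ outcomes, and these sets are disjoint. So all the conditions hold with probability
\[
\prod_z\frac1{1+q_z}\leq\frac1{1+q}.
\]
The probability in (\ref{bound}) is therefore at most $2q/N+1/q=3/\sqrt N$.

Call a district \emph{bad} if it hosts a visitor to whom one of her eight schools in that district is not open. By (\ref{bound}), the expected number of bad districts is at most $2N\cdot8\cdot3/\sqrt N$. So some district $d^*$ is bad with probability at most $24/\sqrt N$.

District $d^*$ hosts two visitors with probability $1/4$. In that event, given the placements, the orders $\triangleright$, and the draws in the other districts, there remain $3\cdot7^2\cdot2^2=588$ equally likely choices of $S$, fallbacks and detours in $d^*$. Since $24/\sqrt N<1/(4\cdot588)$, we can fix the former draws so that $d^*$ hosts two visitors and is bad at none of the $588$ profiles. From now on we consider only these profiles. At each of them, the school $y$ and the seven schools $f_{r,v}$ of $d^*$ are open to $i_{1-r}$, for $r=0,1$.

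\medskip
\emph{Step 5: the fallbacks.} We choose $(v_0,v_1)$ so that the following hold for both sides $r$, where $j=i_r$ and $k=i_{1-r}$.
\begin{description}
\item[(R1)] $V_k(\theta(\{r\}))\neq V_k(\theta(\{0,1\}))$.
\item[(R2)] $V_k(\theta(\{r\}))\neq V_k(\theta^r(\{r\}))$.
\item[(R3)] Some other value of $v_r$ makes $T_j(\theta(\{r\}))$ weakly larger.
\end{description}
The types of the students other than $k$ do not depend on $v_{1-r}$. So, by (F2) and Lemma \ref{notice}, given $v_r$, each of (R1) and (R2) fails for at most one value of $v_{1-r}$. Given $v_{1-r}$, (R3) fails for at most one value of $v_r$. The six requirements thus exclude at most $42$ of the $49$ pairs. Fix one of the others.

\medskip
\emph{Step 6: the cycle.} Fix a side $r$, let $j=i_r$ and $k=i_{1-r}$, and write
\[
\begin{array}{ll}
V^1=V_k(\theta(\{r\})), & V^2=V_k(\theta(\{0,1\})),\\[2pt]
V^3=V_k(\theta^r(\{r\})),\qquad & V^4=V_k(\theta^r(\{0,1\})).
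\end{array}
\]
At all four profiles $p$ obtains $y$ and $j$ obtains her fallback, and both schools are open to $k$. Lemma \ref{cover}, applied to $p$, gives $V^1\subseteq V^2$ and $V^3\subseteq V^4$. Applied to $j$, it gives $V^1\subseteq V^3$ and $V^2\subseteq V^4$. By (R1) and (R2), $V^2$ and $V^3$ are initial segments of $V^4$ that are strictly longer than $V^1$. So both contain the earliest element $h$ of $V^4\setminus V^1$.

Since $h\in V^3\setminus V^1$, Lemma \ref{timing} gives $\tau(h)>T_j(\theta(\{r\}))$. Here $P$ and $P^+$ are the direct and detour types of $j$, and $Q$ is the direct type with the fallback provided by (R3).

Finally, apply Lemma \ref{cover} to $p$ at $\theta(\{0,1\})$, with $\mathcal P$ consisting of the types with $S=\{0\}$ and $S=\{1\}$. We get $V^2\subseteq V^1\cup V_k(\theta(\{1-r\}))$, so $h\in V_k(\theta(\{1-r\}))$. Therefore
\[
T_{i_{1-r}}(\theta(\{1-r\}))\geq\tau(h)>T_{i_r}(\theta(\{r\})).
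\]
This cannot hold for both $r=0$ and $r=1$. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{T2}.} We first show that there is $n_0(\delta)$ such that every market with $\Delta\geq\delta$ and $n,m\geq n_0(\delta)$ contains a reversal of size $C$.

A share of at least $\delta/2$ of the ordered pairs of schools disagree on at least $\delta n^2/4$ unordered pairs of students. Take such a pair of schools, with rank functions $\rho$ and $\rho'$. The number of pairs on which two rankings disagree is at most $\sum_i|\rho(i)-\rho'(i)|$ (Diaconis and Graham, 1977). For $t=1,\dots,n$, let
\[
A_t=\{i:\rho(i)\leq t<\rho'(i)\},\qquad B_t=\{i:\rho'(i)\leq t<\rho(i)\}.
\]
Then $|A_t|=|B_t|$ and $\sum_t(|A_t|+|B_t|)=\sum_i|\rho(i)-\rho'(i)|$. So for some $t$ both sets have at least $\delta n/8$ elements. The first school ranks $A_t$ above $B_t$, and the second does the opposite.

Draw $2C$ students independently and uniformly. For large $n$, with probability at least $\frac12(\delta/8)^{2C}$ they are distinct, the first $C$ are in $A_t$, and the last $C$ are in $B_t$. Averaging over pairs of schools, we find disjoint sets $A$ and $B$ of $C$ students that are ranked in these opposite ways by a share of at least $\eta=\frac\delta4(\delta/8)^{2C}$ of the ordered pairs of schools. Hence at least $\eta m$ schools rank $A$ above $B$, and at least $\eta m$ rank $B$ above $A$. Once $\eta m\geq C\cdot(2C)!$, each of the two groups contains $C$ schools with the same order on $A\cup B$. This is a reversal.

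Now let $\nu=\min\{n,m\}\geq2n_0(\delta/2)$. Deleting at most $\delta\nu/8$ students and at most $\delta\nu/8$ schools leaves a market with disagreement at least $\delta/2$. Deleting reversals one at a time, we therefore find $R\geq\delta\nu/(16C)$ disjoint reversals.

Give the students of each reversal independent, uniformly drawn internal types, and let all other students rank $\emptyset$ first. Each reversal has $K=((2C+1)!)^{2C}$ internal profiles. By Claim \ref{main}, whatever the types outside it, its students fail to obtain a stable matching of its submarket with probability at least $1/K$. So at some profile at least $R/K$ reversals fail.

When a reversal fails, either one of its students objects to the matching, or one of its schools is held by an outsider. Such an outsider prefers $\emptyset$, and so she objects. Each student is counted for at most two reversals. Thus at least $\delta\nu/(32CK)$ students object, and it suffices to take $\varepsilon=\min\{\delta/(32CK),\,1/(2n_0(\delta/2))\}$. $\blacksquare$

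\bigskip

\textbf{Proof of Corollary \ref{C1}.} By averaging, some school's order is contradicted by a share of at most $\Delta n/(n-1)$ of all priority comparisons. If $\Delta\rightarrow0$, giving this order to every school alters a vanishing share of the comparisons and turns DA into a serial dictatorship. Conversely, altering a share $\gamma$ of the comparisons changes $\Delta$ by at most $2\gamma$. So if $\Delta$ does not vanish, Theorem \ref{T2} applies to infinitely many of the altered markets. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{T3}.} Suppose that such a mechanism exists. As in Step 1 above, it implements DA. Let $e_r$ rank $f_r,x_r,\emptyset$ first, and let $p$ rank $(x_r)_{r\in S},y,\emptyset$ first. The direct type of $i_r$ begins with $x_r,f_r,\emptyset$, and her detour type begins with $x_r,x_{1-r},f_r,\emptyset$. By (\ref{five}), an application to $x_r$ by $p$ or $i_{1-r}$ sends $i_r$ to $f_r$ and $e_r$ to $x_r$, which evicts the applicant. So (F2) holds. Moreover, $i_{1-r}$ obtains $y$, or $f_r$, if she lists only that school. In the two-scenario form, mimicking always preserves the outcome. Hence every splice preserves the outcome, and every outcome in a menu is open.

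Fix $r$, and let $j=i_r$ and $k=i_{1-r}$. To repeat Step 6 we need (R1), (R2), and the conclusion of Lemma \ref{timing}.

Suppose that (R1) or (R2) fails. Then $k$ has the same view under a contingency $c$ where she obtains $x_{1-r}$ and a contingency $c'$ where she obtains $f_{1-r}$. The sincere strategy of a type that begins with $x_{1-r},\emptyset$ yields $x_{1-r}$ under $c$ and $\emptyset$ under $c'$. In particular, the common view is non-empty; let $h$ be its last element. At each earlier element, both contingencies belong to the scenario where the sincere action of $k$ does not end the game. Passing to a mimicking strategy at each of these information sets where needed, we obtain a strategy that reaches $h$ and still yields $x_{1-r}$ under $c$ and $\emptyset$ under $c'$. Its action at $h$ is not the sincere one, which ends the game under both contingencies and yields $f_{1-r}$ under $c'$. Since $k$ prefers $x_{1-r}$ to $f_{1-r}$, the scenario where the sincere action ends the game is not favorable, a contradiction.

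Next, suppose that some $h\in V^3\setminus V^1$ has $\tau(h)\leq t=T_j(\theta(\{r\}))$. Let $k$ raid $f_r$ at $h$. The direct type of $j$ still obtains $f_r$, so her detour type must obtain $x_{1-r}$. Splicing that play onto the direct type at $t$ yields $x_{1-r}$ and avoids $h$, as in ($\ast$). So $x_{1-r}$ is in the menu of $j$ even without the raid, which contradicts (F2). Step 6 now applies unchanged. $\blacksquare$

\bigskip

\textbf{Proof of Proposition \ref{P1}.} Let $\varphi$ be a strategy-proof rule. At stage 1, each student $i$ reports a type $\widehat\theta_i$. At stage 2, she observes the set $\{\varphi_i(P,\widehat\theta_{-i}):P\text{ a type}\}$, picks one of its elements, and obtains it. If the set is a singleton, she has two actions that both yield its element.

At stage 2, every action ends the game with a known outcome, so picking the favorite element is locally dominant. At stage 1, no action ends the game, and the set that $i$ will observe does not depend on her own report. Making the same picks after any two reports thus yields the same outcome, so every report is locally dominant. When reports are truthful, strategy-proofness implies that each student $i$ picks $\varphi_i(\theta)$. $\blacksquare$

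\end{document}
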